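\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\maol}{\operatorname{maol}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\Sym}{\mathcal{S}}

\begin{document}

\title{A short proof of Bors's theorem on large automorphism orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group in which a single $\Aut(G)$-orbit contains at least $\rho|G|$ elements. Bors proved that $G$ is solvable when $\rho>\frac{18}{19}$, and that $\rho$ bounds the orders, but not the multiplicities, of the nonabelian composition factors of $G$. We give a short proof of these results. It uses the classification of the finite simple groups, but needs no computer calculations or character tables, and one estimate handles all groups of Lie type apart from a few extra lines for $D_4$.
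\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

Every automorphism of a group fixes the identity, so a nontrivial group has at least two automorphism orbits. One of them may still contain almost all of the elements, as happens in a large elementary abelian group. The following quantity measures how close a group comes to this.

\begin{definition}
For a finite group $G$, put $\maol(G):=\max_{x\in G}|x^{\Aut(G)}|/|G|$.
\end{definition}

Our aim is a simpler proof of the following theorem of Bors \cite[Theorem 1.1.2]{Bor}.

\begin{theorem}\label{main}
Let $\rho\in(0,1]$, and let $S$ be a nonabelian finite simple group.
\begin{enumerate}
\item Every finite nonsolvable group $G$ satisfies $\maol(G)\leq\frac{18}{19}$.
\item If $S$ is a composition factor of a finite group $G$ with $\maol(G)\geq\rho$, then $|S|$ is bounded by a function of $\rho$ alone.
\item Among the finite groups $G$ with $\maol(G)\geq\frac{1}{2|S|}$, the multiplicity of $S$ as a composition factor is unbounded.
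\end{enumerate}
\end{theorem}

The only earlier proof known to us is the original one. It reduces (1) and (2) to estimates for the proportion of a coset of $S$ in $\Aut(S)$ that one conjugacy class can occupy. The reduction uses an inequality for multinomial distributions, proved by Stirling's formula and a computer check. The groups of Lie type are then treated in 24 cases, using the centralizer bounds of Fulman and Guralnick \cite{FG} and many GAP computations, and the sporadic groups are looked up in the ATLAS.

We study the same proportion. A conditioning argument replaces the multinomial inequality. For $S$ of Lie type, we write the proportion as $k/c$ with integers $k<c$, so that it is at most $\frac{18}{19}$ whenever $k\leq18$. This disposes of nearly all small cases at once. For $k\geq19$, a crude lower bound on $c$ from a dimension count is enough, except for one value of $k$ in type $D_4$. Dimension counts also give (2).

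\subsection{Overview of the paper}

Section \ref{sec2} contains four lemmas. Lemma \ref{lem1} is the reduction to simple groups, Lemma \ref{lem2} is the dimension count, and Lemma \ref{lem3} produces the fraction $k/c$. Lemma \ref{lem4} draws the conclusions for simple groups. Theorem \ref{main} is deduced in Section \ref{sec3}, and Section \ref{sec4} comments on the constant.

No result of \cite{Bor} is assumed, but several ideas come from there: the use of characteristic quotients, cycle products and power maps in Lemma \ref{lem1}, the wreath products for (3), and the integrality argument, which Bors applies in a few individual cases. A similar reduction for element orders appears in \cite[Lemma 4.3]{ML}. The splitting of an automorphism in Subsection \ref{subsec23} is a uniform version of Hartley's \cite[Propositions 4.1 and 4.2]{Har}, and Lemma \ref{lem2}(2) serves to reprove a special case of the generalized Brauer--Fowler theorem of that paper. Lemma \ref{lem2}(1) follows Steinberg's argument that centralizers have dimension at least the rank \cite{St65}. That a coset of $S$ never lies in one conjugacy class is also known, see \cite{LM}. We prove it by averaging fixed points over the coset, a technique found in \cite[Section 13]{FGS} and, for a related problem, in \cite[Lemma 2.1]{LS}.

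\subsection{Notation and terminology}\label{subsec13}

We write $X^\sigma$ or $\C_X(\sigma)$ for the group of fixed points of $\sigma$ on $X$, $\phi$ for Euler's function, and $\Phi_i$ for the $i$-th cyclotomic polynomial. The letter $S$ always denotes a nonabelian finite simple group, viewed inside $\Aut(S)$. For $\alpha\in\Aut(S)$ with image $\bar\alpha\in\Out(S)$, let $\nu(\alpha)$ be the number of conjugacy classes of $\Out(S)$ containing a generator of $\langle\bar\alpha\rangle$, and put
\begin{equation}\label{eqh}
\h(\alpha):=\frac{|\alpha^{\Aut(S)}\cap S\alpha|}{|S|}=\frac{|\C_{\Out(S)}(\bar\alpha)|}{|\C_{\Aut(S)}(\alpha)|}.
\end{equation}
The two expressions agree because $\alpha^{\Aut(S)}\cap S\alpha$ is the orbit of $\alpha$ under the preimage of $\C_{\Out(S)}(\bar\alpha)$.

Let $\bG$ be a simple algebraic group of adjoint type and rank $r$ over $\overline{\IF_p}$, identified with its group of inner automorphisms. Fix a Borel subgroup $B=U\rtimes T$, with $T$ a maximal torus. Let $\Gamma$ be the group of standard graph automorphisms of the algebraic group $\bG$. It stabilizes $B$ and $T$, and has order $6$ in type $D_4$ and at most $2$ otherwise. Let $\psi$ be the standard $p$-th power Frobenius map and $p_0:=p$, with the following exception: for $B_2$ and $F_4$ with $p=2$ and for $G_2$ with $p=3$, where $\Gamma=1$, let $\psi$ be the standard square root of that map and $p_0:=\sqrt p$.

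We say that $S$ is \emph{of Lie type} if $S=O^{p'}(\bG^F)$, where $F=\gamma_0\psi^f$ with $\gamma_0\in\Gamma$ and $f\geq1$. We use the following standard facts; see \cite[Theorems 2.5.1, 2.5.4 and 2.5.12]{GLS} for (F2) and (F3), \cite[7.2 and Section 10]{St68} for (F4), and \cite[Section 25.1]{MT} for tori.

\begin{enumerate}
\item[(F1)] By the classification, if $S$ is not of Lie type, then $S$ is an alternating group $\Alt_m$ with $m\geq7$, a sporadic group or the Tits group. In these cases $|\Out(S)|\leq2$.

\item[(F2)] If $S$ is of Lie type, then $\Aut(S)=\Lambda/\langle F\rangle$, where $\Lambda:=\bG^F\rtimes(\Gamma_0\times\langle\psi\rangle)$ and $\Gamma_0:=\C_\Gamma(\gamma_0)$. Here $\Lambda$ is a group of automorphisms of the abstract group $\bG$, and $F$ is central in it.

\item[(F3)] The group $D:=\bG^F/S$ is an abelian $p'$-group of order at most $r+1$. In type $A_r$ it is cyclic, $\psi$ acts on it as the $p$-th power map, and a nontrivial graph automorphism inverts it. In all other types $|D|\leq4$, and in type $D_4$, $|D|$ divides $4$.

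\item[(F4)] Every automorphism of the algebraic group $\bG$ stabilizes a Borel subgroup. If $\sigma\in\bG\Gamma\psi^e$ with $e\geq1$ and $q:=p_0^e$, then by the Lang--Steinberg theorem, $\sigma^2$ is the Frobenius map of an $\IF_{q^2}$-structure on $\bG$. Moreover, every $\sigma$-stable closed connected subgroup of $\bG$ has a Borel subgroup $V\rtimes R$ whose unipotent radical $V$ and maximal torus $R$ are $\sigma$-stable.

\item[(F5)] In (F4), $|V^\sigma|=q^{\dim V}$. On the character group of $R$, $\sigma$ acts as $q$ times a linear map of finite order, and $|R^\sigma|=|\det(\sigma-1)|$. Hence $|R^\sigma|\geq(q-1)^{\dim R}$, and if $q\in\IZ$, then $|R^\sigma|$ is a product of values $\Phi_i(q)$ whose degrees $\phi(i)$ add up to $\dim R$.
\end{enumerate}

The formula for $|V^\sigma|$ is usually stated for $q\in\IZ$, so we recall why it holds in general. By the Lang--Steinberg theorem, numbers of fixed points multiply along a $\sigma$-stable series of closed connected normal subgroups. We may therefore take $V$ to be a vector group on which $\sigma^2$ raises the coordinates to the power $q^2$. Let $N$ be a large power of $p$, and choose $\epsilon\in\{0,1\}$ with $N+\epsilon$ even. Then $\sigma^\epsilon(\sigma-1)^N=\sigma^{N+\epsilon}-\sigma^\epsilon$ has the same leading terms as $\sigma^{N+\epsilon}$, hence the same degree by B\'ezout's theorem. As $\sigma-1$ is separable, $|V^\sigma|=\deg(\sigma-1)=\deg\sigma=q^{\dim V}$.

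\section{Four lemmas}\label{sec2}

\subsection{Reduction to cosets of simple groups}

\begin{lemma}\label{lem1}
Let $S$ be a composition factor of a finite group $G$ with $\maol(G)\geq\rho>0$. Then there are $s\geq1$ and $\beta_1,\ldots,\beta_s\in\Aut(S)$ such that
\begin{enumerate}
\item $\h(\beta_1)\cdots\h(\beta_s)\geq\rho$, and
\item $\nu(\beta_1)\leq s/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The factors of a maximal chain of characteristic subgroups of $G$ are characteristically simple, so one of them, say $N/K$, is a direct power of $S$. Every $\Aut(G)$-orbit maps into a single $\Aut(G/K)$-orbit, whence $\maol(G/K)\geq\maol(G)$. We may thus assume that $K=1$.

An element $x\in G$ permutes the simple factors of $N$ by conjugation, say in cycles of lengths $l_1,\ldots,l_m$. From the $i$-th cycle choose a factor $S_i$, identify it with $S$, and let $\alpha_i(x)\in\Aut(S)$ be the automorphism induced on it by $x^{l_i}$. The multiset $\M(x)$ of the $\Aut(S)$-classes of $\alpha_1(x),\ldots,\alpha_m(x)$ does not depend on these choices. As $N$ is characteristic, $\M$ is constant on $\Aut(G)$-orbits. By the \emph{type} of an element or class of $\Aut(S)$ we mean the conjugacy class of $\Out(S)$ into which it maps.

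Let $O$ be an $\Aut(G)$-orbit with $|O|\geq\rho|G|$, and choose $x\in O$ with $|O\cap Nx|\geq\rho|N|$. Let $s$ be the number of distinct types in $\M(x)$, and number the cycles so that $\alpha_1(x),\ldots,\alpha_s(x)$ have distinct types. For $i\leq s$, choose $\beta_i\in S\alpha_i(x)$ with $\h(\beta_i)$ maximal.

For (1): Let $g\in N$ be uniformly random. Then $gx$ has the same cycles as $x$, and
\[
(gx)^{l_i}=g\cdot xgx^{-1}\cdots x^{l_i-1}gx^{1-l_i}\cdot x^{l_i}.
\]
The $S_i$-coordinate of the product preceding $x^{l_i}$ is the $S_i$-coordinate of $g$ times a function of the other coordinates of $g$ in the $i$-th cycle. Hence the $\alpha_i(gx)$ are independent, and uniformly distributed in the cosets $S\alpha_i(x)$.

Now condition on the values $\alpha_i(gx)$ for $i>s$. If $gx\in O$, then $\M(gx)=\M(x)$, and this prescribes the multiset of the classes of $\alpha_1(gx),\ldots,\alpha_s(gx)$. Their types are fixed and distinct, so it prescribes each of these classes individually. The conditional probability that $gx\in O$ is therefore at most $\h(\beta_1)\cdots\h(\beta_s)$, and (1) follows by averaging.

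For (2): Let $j$ range over the integers coprime to $|G|$. The $j$-th power map is a permutation of $G$ commuting with $\Aut(G)$, so the orbit of $x^j$ has length $|O|$. Hence the elements $x^j$ lie in at most $1/\rho$ orbits, and there are at most $1/\rho$ distinct multisets $\M(x^j)$. Each of them consists of the classes of the $\alpha_i(x)^j$, and so involves at most $s$ types. Thus the powers $\alpha_1(x)^j$ have at most $s/\rho$ types altogether. Their images in $\Out(S)$ include all generators of $\langle\bar\beta_1\rangle$, because the order of $\alpha_1(x)$ divides $|G|$.
\end{proof}

\subsection{Dimensions of centralizers in algebraic groups}

\begin{lemma}\label{lem2}
Let $\gamma\in\Gamma$ have $\ell$ orbits on the simple roots, and let $y\in\bG\gamma$ have finite order $n$. Let $V\rtimes R$ be a Borel subgroup of $\C_\bG(y)^\circ$, with unipotent radical $V$.
\begin{enumerate}
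\item We have $\dim V+\dim R\geq\ell$.
\item If $p=2$ and $r\geq5$, then $\dim V\geq\frac{1}{2n}\lfloor\frac{r-1}{n}\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y$-stable closed subgroups $Y\trianglelefteq X$ of $\bG$, we have
\begin{equation}\label{eqsec}
\dim\C_X(y)\geq\dim\C_{X/Y}(y).
\end{equation}
Indeed, $x\mapsto x^{-1}y(x)$ maps the preimage of $\C_{X/Y}(y)$ into $Y$, and its nonempty fibres are cosets of $\C_X(y)$.

By (F4), we may conjugate $y$ by an element of $\bG$ so that it stabilizes $B$. Then $y\in Uz$ for some $z\in T\gamma$, and $z^n=1$. Every connected solvable subgroup lies in a Borel subgroup, so $\dim V+\dim R\geq\dim\C_B(y)$ and $\dim V\geq\dim\C_U(y)$.

For (1): On $B/U\cong T$, the element $y$ acts as $\gamma$. The simple roots form a basis of the character group of $T$, so $\dim\C_T(\gamma)=\ell$. Now apply \eqref{eqsec}.

For (2): Here $|\Gamma|\leq2$, so $z^2\in T$, and the value of every root at $z^2$ is an $n$-th root of unity. The Dynkin diagram contains a path with $r-1$ nodes, hence $b:=\lfloor(r-1)/n\rfloor$ disjoint paths with $n$ nodes. If $a_1,\ldots,a_n$ is one of these, then two of the $n+1$ sums $0,a_1,a_1+a_2,\ldots,a_1+\cdots+a_n$ take the same value at $z^2$. Their difference is a positive root of height at most $n$ with value $1$ at $z^2$. We obtain $b$ distinct roots in this way, and at least $b/n$ of them have a common height $j$.

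Let $U_j$ be the product of the root subgroups of height at least $j$. By the commutator formula, $U_j/U_{j+1}$ is the direct product of the root subgroups of height $j$, and $y$ acts on it as $z$. The fixed subgroup $W$ of $z^2$ in this quotient has dimension at least $b/n$. Since $p=2$, both the kernel and the image of the endomorphism $z-1$ of $W$ lie in $\C_W(z)$. So $\dim\C_W(z)\geq b/(2n)$, and \eqref{eqsec} completes the proof.
\end{proof}

\subsection{The proportion $\h(\alpha)$ as a fraction}\label{subsec23}

Let $S$ be of Lie type and $\alpha\in\Aut(S)$. Call the exponent of $\psi$ in an element of $\Lambda$ its \emph{level}. The preimage $E$ of $\langle\alpha\rangle$ in $\Lambda$ is abelian, since $F$ is central. The levels of its elements form a group $e\IZ$, where $e$ is a positive divisor of $f$. The elements of level $0$ in $E$ embed into $\langle\alpha\rangle$, and so form a finite cyclic group $\langle y\rangle$. Choosing $\sigma\in E$ of level $e$, we get
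\[
E=\langle\sigma\rangle\times\langle y\rangle .
\]
Let $\gamma\in\Gamma_0$ be such that $y\in\bG^F\gamma$. Write $t$ for the order of $\gamma$ and $\ell$ for its number of orbits on the simple roots, so that $r\leq t\ell$. Put $q:=p_0^e$ and $d:=|\C_D(\bar\alpha)|$. Finally, $\C_\bG(y)^\circ$ is $\sigma$-stable, and we choose a Borel subgroup $V\rtimes R$ of it as in (F4).

\begin{lemma}\label{lem3}
We have $\h(\alpha)=k/c$ for positive integers $k$ and $c$ with the following properties:
\begin{enumerate}
\item $k$ divides $de|\Gamma|/t$.
\item $c$ is a multiple of $|\C_\bG(y)^\sigma|$, and hence of $q^{\dim V}|R^\sigma|$. If $q\geq2$, then $c\geq(q-1)^\ell$.
\item $k<c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q:=\Aut(S)/\bG^F=\Out(S)/D$, and let $m$ be the order of the image of $\alpha$ in $Q$. Put $k:=|\C_{\Out(S)}(\bar\alpha)|/m$ and $c:=|\C_{\Aut(S)}(\alpha)|/m$, so that $\h(\alpha)=k/c$ by \eqref{eqh}. The images in $Q$ of both centralizers contain that of $\alpha$. Hence $k$ is $d$ times a divisor of $|Q|/m$, and $c$ is a multiple of $|\C_{\bG^F}(\alpha)|$.

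For (1): The number $|Q|/m$ is the index of the image of $E$ in $\Gamma_0\times\langle\psi\rangle$. This image meets $\Gamma_0$ in $\langle\gamma\rangle$ and projects onto $\langle\psi^e\rangle$, so its index is $e|\Gamma_0|/t$.

For (2): The group $E$ is generated by $F$ and a lift of $\alpha$, and also by $\sigma$ and $y$. So $\C_{\bG^F}(\alpha)=\C_\bG(E)=\C_\bG(y)^\sigma$, which contains $V^\sigma\rtimes R^\sigma$. Now use (F5) and Lemma \ref{lem2}(1).

For (3): Let $\Omega$ be the set of Sylow $p$-subgroups of $S$. As $S$ is transitive on $\Omega$, each point of $\Omega$ is fixed by exactly $|S|/|\Omega|$ elements of $S\alpha$. Thus an element of $S\alpha$ has one fixed point on average. By the Bruhat decomposition, the pairs $(P,P')\in\Omega^2$ with $P\cap P'=1$ form a single $S$-orbit. This orbit is $\alpha$-invariant, so some element of $S\alpha$ fixes such a pair, and has at least two fixed points on $\Omega$. The number of fixed points is therefore not constant on $S\alpha$, and $\h(\alpha)<1$.
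\end{proof}

\subsection{Bounds for all nonabelian finite simple groups}

\begin{lemma}\label{lem4}
Let $\alpha\in\Aut(S)$.
\begin{enumerate}
\item We have $\h(\alpha)\leq\frac{18}{19}$.
\item If $\h(\alpha)\geq\rho>0$ and $\nu(\alpha)\leq\nu_0$, then $|S|$ is bounded in terms of $\rho$ and $\nu_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $S$ is not of Lie type, so that $\h(\alpha)\leq2/|\C_{\Aut(S)}(\alpha)|$ by (F1). A self-centralizing subgroup of order $2$ is a Sylow $2$-subgroup, whereas $4$ divides $|S|$. Hence $|\C_{\Aut(S)}(\alpha)|\geq3$, which gives (1). For (2), we need only consider $S=\Alt_m$ and $\alpha\in\Sym_m$. If $\alpha$ has $m_i$ cycles of length $i$, then its centralizer has order $\prod_i i^{m_i}m_i!\leq2/\rho$. So $im_i\leq2/\rho$ for all $i$, and $m=\sum_i im_i\leq(2/\rho)^2$.

Now let $S$ be of Lie type, with the notation of Subsection \ref{subsec23}. Outside type $D_4$, we have $e|\Gamma|\leq2\log_2q$ and $d/t\leq(r+1)/t\leq\ell+1$. If $q<4$, then also $d\leq4$: by (F3) only type $A_r$ is in question, and there $\sigma$ acts on $D$ as the $(\pm q)$-th power map, so that $d\leq q+1\leq4$. Thus Lemma \ref{lem3} gives, \emph{outside type $D_4$},
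\begin{gather}
k\leq2(\ell+1)\log_2q,\qquad\text{and}\qquad k<16\ \text{ if }q<4,\label{eqk}\\
\h(\alpha)\leq\theta(\ell,q):=\frac{2(\ell+1)\log_2q}{(q-1)^\ell}\quad\text{if }q\geq3.\label{eqtheta}
\end{gather}
For $\ell\geq1$ and $q\geq3$, the function $\theta$ decreases to $0$ in each variable. \emph{In type $D_4$}, we have $q=p^e$, $t\leq3$ and $\ell=5-t$, and $k$ divides $24e/t$. Therefore
\begin{equation}\label{eqD4}
\h(\alpha)\leq\frac{24e}{t(q-1)^{5-t}}\leq\frac{8\log_pq}{(q-1)^2}\leq\frac12\quad\text{if }q\geq5.
\end{equation}

For (1): Since $\h(\alpha)\leq k/(k+1)$ by Lemma \ref{lem3}(3), we may assume that $k\geq19$. Outside type $D_4$, \eqref{eqk} then forces $q\geq4$, with $q>8$ if $\ell=2$ and $q>26$ if $\ell=1$. Hence
\[
\h(\alpha)\leq\max\{\theta(3,4),\theta(2,8),\theta(1,26)\}=\max\Bigl\{\frac{16}{27},\frac{18}{49},\frac{4\log_226}{25}\Bigr\}<\frac45 .
\]
In type $D_4$, the values $q=2$ and $q=4$ give $d=1$ and $k\leq12$, so by \eqref{eqD4} only $q=3$ remains. Then $k=24$, $t=1$ and $\ell=4$. Suppose that $c=25$. By Lemmas \ref{lem3}(2) and \ref{lem2}(1), $V$ is trivial and $\dim R=4$. So by (F5), some $\Phi_i(3)$ with $\phi(i)\leq4$ divides $25$. But these numbers are $2,4,7,10,13,61,73,82,121$. Thus $c\geq26$ and $\h(\alpha)\leq\frac{12}{13}$.

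For (2): By \eqref{eqtheta} and \eqref{eqD4}, $q$ is bounded in terms of $\rho$, and hence so are $p$ and $e$. It remains to bound $r$ and $f$.

To bound $r$, assume that $r\geq5$, so that $t\leq2$ and $q\in\IZ$. If $q\geq3$, then \eqref{eqtheta} bounds $\ell$, and $r\leq2\ell$. If $q=2$, then $c\leq k/\rho<16/\rho$ by \eqref{eqk}. As $y^2\in\C_\bG(y)^\sigma$, Lemma \ref{lem3}(2) shows that $y$ has order at most $2c$ and that $2^{\dim V}\leq c$. So Lemma \ref{lem2}(2) bounds $r$.

Finally, the level induces a homomorphism $\Out(S)\to\IZ/f\IZ$ which maps $\langle\bar\alpha\rangle$ onto a cyclic group of order $f/e$. Each generator of that group is the image of a generator of $\langle\bar\alpha\rangle$, and conjugate elements have the same image. Hence $\phi(f/e)\leq\nu(\alpha)\leq\nu_0$, which bounds $f$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

\subsection{Proof of Theorem \ref{main}(1)}

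A nonsolvable finite group $G$ has a nonabelian composition factor. Lemma \ref{lem1}(1), applied with $\rho=\maol(G)$, and Lemma \ref{lem4}(1) give $\maol(G)\leq(\frac{18}{19})^s\leq\frac{18}{19}$.\qed

\subsection{Proof of Theorem \ref{main}(2)}

Take $\beta_1,\ldots,\beta_s$ as in Lemma \ref{lem1}. Then $\h(\beta_1)\geq\rho$, and $\rho\leq(\frac{18}{19})^s$ by Lemma \ref{lem4}(1). It follows that $\nu(\beta_1)\leq s/\rho\leq\rho^{-1}\log_{19/18}(\rho^{-1})$. By Lemma \ref{lem4}(2), $|S|$ is bounded in terms of $\rho$.\qed

\subsection{Proof of Theorem \ref{main}(3)}

For a prime $n$, let $G:=S\wr\langle\pi\rangle\leq S\wr\Sym_n$, where $\pi$ is the permutation $i\mapsto i+1$ of $\IZ/n\IZ$. The multiplicity of $S$ in $G$ is $n$. For $1\leq j<n$, the permutation $i\mapsto ji$ normalizes $G$ and conjugates $\pi$ to $\pi^j$. The centralizer of $\pi^j$ in $S^n$ is the diagonal subgroup, so the $S^n$-class of $\pi^j$ consists of $|S|^{n-1}$ elements of the coset $S^n\pi^j$. All these classes lie in one $\Aut(G)$-orbit, and so
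\[
\maol(G)\geq\frac{(n-1)|S|^{n-1}}{n|S|^n}\geq\frac{1}{2|S|}.
\]
Since $n$ can be arbitrarily large, the proof is complete.\qed

\section{Concluding remarks}\label{sec4}

In our proof, the constant $\frac{18}{19}$ comes from the cut-off $k\leq18$, which we chose to match \cite{Bor}. Bors asks whether it can be replaced by $\frac37=\maol(\operatorname{PSL}_2(8))$ \cite[Question 4.2]{Bor}. We do not settle this, and a better constant in Lemma \ref{lem4}(1) could not do so on its own. Indeed, the $240$ elements of order $6$ in $\Sym_6$ are odd and form a single class of $\Aut(\Alt_6)$, so $\h$ takes the value $\frac23$ on them.

\begin{thebibliography}{99}

\bibitem{Bor} A.~Bors, Finite groups with a large automorphism orbit, arXiv:1802.09215 (2018).

\bibitem{FGS} M.~D.~Fried, R.~Guralnick and J.~Saxl, Schur covers and Carlitz's conjecture, \emph{Israel J. Math.} 82 (1993), 157--225.

\bibitem{FG} J.~Fulman and R.~Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, \emph{Trans. Amer. Math. Soc.} 364 (2012), 3023--3070.

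\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{Har} B.~Hartley, A general Brauer--Fowler theorem and centralizers in locally finite groups, \emph{Pacific J. Math.} 152 (1992), 101--117.

\bibitem{LM} A.~Lucchini and F.~Menegazzo, Generators for finite groups with a unique minimal normal subgroup, \emph{Rend. Sem. Mat. Univ. Padova} 98 (1997), 173--191.

\bibitem{LS} A.~Lucchini and P.~Spiga, A uniform bound for the proportion of $2$-elements in automorphism cosets, arXiv:2612.42820.

\bibitem{MT} G.~Malle and D.~Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, 2011.

\bibitem{ML} R.~McCulloch and Lee Tae Young, Finite groups with many elements of the same order, arXiv:2602.19340.

\bibitem{St65} R.~Steinberg, Regular elements of semisimple algebraic groups, \emph{Publ. Math. IH\'ES} 25 (1965), 49--80.

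\bibitem{St68} R.~Steinberg, \emph{Endomorphisms of Linear Algebraic Groups}, Mem. Amer. Math. Soc. 80 (1968).

\end{thebibliography}

\end{document}
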